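\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Threshold Equilibria and the Timing of Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender receives two correlated normal signals at random dates and chooses which to disclose to a market, and when. With two dates, a threshold equilibrium was known to exist only under an upper bound on the arrival probability. We prove that one exists for every arrival probability and every positive correlation, and we derive its prices. With any finite number of dates, one exists if signals arrive slowly. The two-date result that later disclosure is better news does not extend: with six dates, the market can strictly prefer the earlier disclosure of the same signal.
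\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C73; D82; D83; G14

\section{Introduction}

This paper analyzes a game in which a sender accumulates evidence over time and releases it selectively. She may obtain up to two signals about the value of an asset. She can prove what a signal says, but not when she obtained it or that she has no other. At each date a market prices the asset, and the sender wants every price to be high.

The leading example is a manager who hears at unpredictable times from customers and engineers, and whose pay depends on the stock price throughout the year. Investors who see one piece of good news must guess whether she is sitting on another, and the date of the announcement helps them to guess. \citet{gks}, henceforth GKS, introduce this model with two dates and show that a later disclosure is interpreted more favorably than an earlier one.

We ask three questions. First, does the two-date model with normal signals always have a \emph{threshold} equilibrium, in which sufficiently good news is released on arrival? GKS prove that it does if the per-date arrival probability $p$ is below $0.77$, and leave larger $p$ open. Second, do such equilibria exist when there are more dates? Third, is later still better when there are more dates?

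The first question is delicate precisely because later is better. A sender with good news may wish to hold it back in order to collect the premium on late disclosure. As $p$ approaches one, the largest premium grows without bound.

We find that a threshold equilibrium nevertheless exists for every $p$ and every positive correlation. The reason is that the premium is paid only on signals far above the threshold, and the distance grows at least in proportion to the largest premium. A sender whose news is good enough to earn it loses too much by waiting. This argument requires that the sender not care too much about the second price, and so does the conclusion: if its weight is large, no threshold equilibrium exists.

We also construct a threshold equilibrium for any finite horizon when $p$ is small. In it, the answer to the third question can be no. With many dates ahead, a sender who has one mediocre signal waits, hoping for a better one. A sender who has two mediocre signals has nothing to hope for and discloses both. Her departure improves the pool of senders who disclose a single signal at the next date. Those who disclose the same signal later still are known to have just received it, and do not share in this improvement.

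Related work comes next. Section \ref{model} sets up the game, and Section \ref{bench} treats its static version. Section \ref{main} solves the two-date problem, Section \ref{long} turns to longer horizons, and Section \ref{discus} closes. The equilibrium concept is in Appendix \ref{eqdef}, and the proofs are in Appendix \ref{proofs}.

\subsection{Related Work}

The closest paper is \citet{gks}. The model, the form of the two-date threshold strategies, and the observation that the premium on late disclosure is strictly positive above some cutoff are theirs. Their existence proof bounds the slopes of the price functions and uses a numerical result. Ours bounds the size and location of the premium, and is analytic. We know of no earlier proof that covers all $p$.

The uncertainty about whether the sender is informed comes from \citet{dye} and \citet{jungkwon}. \citet{pae} studies the static game with two normal signals; we prove the facts about it that we need. \citet{adk} identify an option value of silence, which in their model comes from public news. They also formulate the \emph{minimum principle}, which GKS generalize and which we use repeatedly.

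Longer horizons have been studied in other environments. In \citet{kss} the value follows a random walk, and evidence cannot be stored. In \citet{kolbzhou} a single piece of evidence about a changing state can be stored, and delay can make it look fresh. In \citet{anticpei} signals are passed on selectively by overlapping generations. Our value is constant, and one long-lived sender controls both signals.

\section{The Model}\label{model}

A sender (she) faces a competitive market. There are two signals, $X$ and $Y$, each equal to the asset's normally distributed value plus an independent normal error. The errors have the same variance. We choose units so that the signals have mean zero, correlation $\rho\in(0,1)$ and variance $1/(1-\rho^2)$, and so that the expected value of the asset given both is $V=X+Y$.

The residuals $e=Y-\rho X$ and $e'=X-\rho Y$ are then standard normal with correlation $-\rho$. The first is independent of $X$, the second is independent of $Y$, and
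\begin{equation}\label{resid}
V=(1+\rho)X+e=(1+\rho)Y+e'=\frac{e+e'}{1-\rho}.
\end{equation}
The standard deviation of $V$ is $\sqrt{2/(1-\rho)}$, and that of $(1+\rho)X$ is $s=\sqrt{(1+\rho)/(1-\rho)}>1$.

At each date $t=1,\dots,T$:
\begin{enumerate}[noitemsep,topsep=0pt]
\item Each signal that the sender does not yet hold arrives privately with probability $p\in(0,1)$, independently of everything else.
\item She discloses any subset of the signals she holds.
\item The market sets the price equal to its expectation of $V$.
\end{enumerate}
A given signal has thus arrived by date $t$ with probability $q_t=1-(1-p)^t$. The sender maximizes the expected sum of the prices. When $T=2$ we allow a weight $w>0$ on the second price; the sum corresponds to $w=1$.

Our solution concept is perfect Bayesian equilibrium (Appendix \ref{eqdef}). A \textbf{threshold equilibrium} is one with numbers $x_1,\dots,x_T$ such that, at any date $t$ before which nothing has been disclosed,
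\begin{enumerate}[label=(\roman*),noitemsep,topsep=0pt]
\item a sender whose highest signal is at least $x_t$ discloses it, possibly with the other;
\item any other sender either stays silent or discloses two signals; and
\item a sender whose only signal is $x_t$ is indifferent between disclosure and silence.
\end{enumerate}
Condition (iii) prevents us from obtaining existence cheaply, by setting a very high threshold and punishing the disclosure of anything lower.

\section{Static Benchmark}\label{bench}

Write $\phi$ and $\Phi$ for the standard normal density and cdf, and let
\[\Psi(k)=\E(e-k)^+=\phi(k)-k(1-\Phi(k)),\qquad\text{so that}\qquad \Psi(-k)=\Psi(k)+k.\]
Suppose a sender holds a single standard normal signal $e$ with probability $q_t$. In the model of \citet{dye}, silence is priced at $-k_t$, where the \emph{discount} $k_t>0$ uniquely solves
\begin{equation}\label{dye}
(1-q_t)k_t=q_t\Psi(k_t),\qquad\text{or equivalently}\qquad k_t=q_t\Psi(-k_t).
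\end{equation}
The minimum principle says that no disclosure rule makes silence worse news than this. Indeed, if an event $L$ occurs whenever the signal is not held, then
\begin{equation}\label{minp}
\E[(e+k_t)\one_L]\ \ge\ (1-q_t)k_t-q_t\Psi(k_t)=0,
\end{equation}
with equality when $L$ is the event that the signal is not held or is below $-k_t$.

We need to know how the first two discounts compare. Let $\bar p=1-p$, $\Delta=k_2-k_1$ and $\beta=k_2/k_1$.

\begin{lemma}\label{ratio}
$\max\left\{\sqrt2,\ \dfrac{(1+\bar p)^2}{1+\bar p^2}\right\}\le\beta\le2$.
\end{lemma}

Now return to two signals. If the market sees $x$ and applies the discount $k_t$ to the residual of the other signal, the price is
\[Q_t(x)=(1+\rho)x-k_t.\]
Let $S_t(x,c)$ be the event that every signal held at date $t$ is below $x$ and that, if both are held, $V<c$. Then
\begin{align*}
F_t(x,c):=\E[(V-c)\one_{S_t(x,c)}]
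={}&-(1-q_t)^2c+2q_t(1-q_t)\E[((1+\rho)X-c)\one_{X<x}]\\
&-q_t^2\,\E[(c-V)^+\one_{X,Y<x}].
\end{align*}
This is continuous, and it decreases strictly in $c$ from $+\infty$ to $-\infty$. Its unique zero $\pi_t(x)$ is the self-confirming price of silence under threshold $x$. It is continuous in $x$, and $\pi_t(x)\le0$ because $F_t(x,0)\le0$.

\begin{lemma}\label{floor}
For every $x$, $\ \pi_t(x)\ge-2k_t/(1-\rho)$ and $\pi_1(x)\ge-k_2\sqrt{2/(1-\rho)}$.
\end{lemma}

A static threshold equates $Q_t$ with $\pi_t$. The better-informed sender has a lower one.

\begin{lemma}\label{static}
There are $\hat x_2<\hat x_1<0$ such that $Q_t(\hat x_t)=\pi_t(\hat x_t)$ and $(1-\rho)\hat x_t\ge-k_t$ for $t=1,2$.
\end{lemma}

The last inequality is what makes prices affine. Next to a disclosed $x\ge\hat x_t$, a signal $y$ is worth hiding when $y<\rho x-k_t$, and any such $y$ is automatically below $x$. The fact that the sender shows her better signal tells the market nothing further.

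\section{Main Analysis}\label{main}

Throughout this section, $T=2$.

\subsection{Existence of a Threshold Equilibrium}

Suppose the first threshold is $x_1$ and a signal $x\ge x_1$ is first disclosed, alone, at date 2. If the other signal arrived at date 1, it was below $x_1$, so its residual is below $u=x_1-\rho x$. The appropriate discount $\kappa(u)$ therefore solves
\begin{equation}\label{kappa}
(1-q_2)\kappa=(q_2-p)\Psi(\kappa)+p\,\E[(-\kappa-e)^+\one_{e<u}].
\end{equation}
The left side increases in $\kappa$ and the right side decreases, so the solution is unique and continuous in $u$. Comparing with \eqref{dye}, we see that $\kappa(u)=k_2$ for $u\ge-k_2$, that $\kappa$ is strictly increasing for $u<-k_2$, and that $\kappa(u)\to k_1$ as $u\to-\infty$.

\begin{theorem}\label{two}
Let $w\le1$. For every $p\in(0,1)$ and $\rho\in(0,1)$, there is a threshold equilibrium with $x_1\ge\hat x_1$ and $x_2=\hat x_2$. In it,
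\begin{enumerate}[label=(\alph*),noitemsep,topsep=0pt]
\item silence through date $t$ is priced at $P_t=\pi_t(x_t)$;
\item a signal $x\ge x_1$ disclosed alone at date 1 is priced at $Q_1(x)$, and then at $Q_2(x)$ if nothing follows;
\item a signal $x\ge x_2$ disclosed alone at date 2, after silence, is priced at
\[H(x)=(1+\rho)x-\kappa(x_1-\rho x).\]
\end{enumerate}
\end{theorem}

The proof has to overcome two obstacles. The first is that a sender with one signal values the option of waiting for a better one and hiding the first. This opens a gap between $Q_1(x_1)$ and $P_1$. If the gap exceeded $\Delta$, some senders with two signals would disclose both at date 1 although they would hide one at date 2, and the prices in (c) would be wrong. The second is that waiting may earn a premium, on either signal, and the expected premium rises with the signal in hand. The two parts of the next lemma deal with these obstacles in turn.

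\begin{lemma}\label{key}
Let $x\ge\hat x_1$ and $A(x)=-(1-\rho^2)x-k_1$. Then
\[\text{(a)}\quad p\,\E(A(x)+\rho e)^+<\Delta,\qquad\qquad\text{(b)}\quad A(x)\le(1-\rho^2)\Delta.\]
\end{lemma}

\subsection{The Premium on Late Disclosure}

Let $\gamma(x)=H(x)-Q_2(x)$ be the premium. The properties of $\kappa$ and the inequality $(1-\rho)x_1\ge-k_1$ give the following description, which is valid for any $x_1\ge\hat x_1$.

\begin{corollary}\label{premium}
Let $x'=(x_1+k_2)/\rho$. The premium is zero up to $x'$ and then increases strictly toward $\Delta$. Moreover, $x'-x_1\ge\Delta/\rho$, so $\gamma(x)\le\rho(x-x_1)^+$.
\end{corollary}

The premium is collected at date 2, while the cost of waiting is borne at date 1. Some restriction on $w$ is therefore unavoidable.

\begin{proposition}\label{none}
For any $p$ and $\rho$, there is no threshold equilibrium when $w$ is sufficiently large.
\end{proposition}

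\section{When Earlier Is Better}\label{long}

Now let $T\ge2$ be arbitrary, with equal weights. Write $h_{t,r}(x)$ for the price at date $r\ge t$ when the only disclosure so far is that of $x$ at date $t$. With two dates, later is better in the sense that $h_{2,2}(x)\ge h_{1,2}(x)$.

\begin{theorem}\label{many}
For every $T$ and $\rho$, there is $p_0>0$ such that a threshold equilibrium with $x_1>\dots>x_T$ exists for all $p<p_0$. Suppose in addition that
\begin{equation}\label{horizon}
\rho(T-1)>3\qquad\text{and}\qquad\rho(1-\rho)(T-1)+3+2\rho>(2-\rho)(2s-1).
\end{equation}
Then $p_0$ and the equilibrium can be chosen so that
\[h_{2,3}(x)>h_{3,3}(x)\]
for all $x$ in an open interval, with both histories on the equilibrium path.
\end{theorem}

For each $\rho$, condition \eqref{horizon} holds for all large $T$. It holds already for $T=6$ and $\rho=2/3$.

The first obstacle from Section \ref{main} drives the reversal. For small $p$, the option value of waiting at date 1 is about $\rho(T-1)\Delta$, so with enough dates it exceeds $\Delta$ several times over. Consider a signal $x$ just below $x_1$. If it is disclosed at date 2, it may have arrived at date 1 together with a second signal. But a sender whose second signal was only slightly unfavorable would have disclosed both at date 1, rather than endure the low price of silence. The market rules her out and applies a smaller discount. If $x$ is instead disclosed at date 3, it must be new, and this inference is unavailable. The second inequality in \eqref{horizon} ensures that the GKS premium, which works in the other direction, is zero at $x$.

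\section{Discussion}\label{discus}

We have established three things.
\begin{enumerate}[noitemsep,topsep=0pt]
\item The two-date normal model has a threshold equilibrium for every arrival probability and every positive correlation. Its prices after early disclosure are affine.
\item Existence fails when the second price carries enough weight.
\item With slow arrivals, threshold equilibria exist at every finite horizon, and they need not reward later disclosure.
\end{enumerate}

We do not claim that the threshold equilibrium is unique, and we have not located the largest weight $w$ compatible with existence. The reversal in Theorem \ref{many} is strict but small, being $O(p^3)$. Whether threshold equilibria exist when the horizon is long and arrivals are fast, and how large the reversal can then be, remain open.

\appendix

\section{Equilibrium Definition}\label{eqdef}

A public history lists the signals disclosed and the dates of their disclosure. A private history also lists the signals received and their arrival dates. A strategy measurably assigns to each private history a set of received signals to disclose. We consider strategies and prices that treat $X$ and $Y$ symmetrically. They form an \textbf{equilibrium} if
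\begin{enumerate}[label=(\arabic*),noitemsep,topsep=0pt]
\item the strategy is optimal, given prices, at every private history;
\item at each public history that the strategy can generate, the price is the conditional expectation of $V$, computed from the normal densities; and
\item at every other public history, the price is the expectation of $V$ under some belief consistent with the disclosed signals.
\end{enumerate}
Once $x$ and $y$ are both disclosed, the price is $v=x+y$. After an off-path disclosure of $x$ alone, any constant price $c$ is supported by the belief that the sender also holds the signal $c-x$.

\section{Omitted Proofs}\label{proofs}

\subsection{Lemma \ref{ratio} Proof}
\begin{proof}
Take two independent standard normal signals, each held independently with probability $p$. Let $L$ be the event that each is either not held or below $-k_1$. Their sum divided by $\sqrt2$ is standard normal and has mean $-\sqrt2k_1$ given $L$. Since $L$ occurs whenever neither is held, which has probability $1-q_2$, \eqref{minp} gives $k_2\ge\sqrt2k_1$.

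The slope of $k\mapsto\Psi(-k)$ is at least $1/2$ for $k\ge0$, and $q_2=p(1+\bar p)$. Hence
\[k_2=q_2\Psi(-k_2)\ge(1+\bar p)k_1+q_2\Delta/2.\]
This rearranges to $\Delta/k_1\ge2\bar p/(1+\bar p^2)$, which is the second lower bound.

For the upper bound, let $U(k)=\log(\Psi(-k)/\Psi(k))$. Then $U(0)=0$ and, by \eqref{dye}, $U(k_t)=-t\log\bar p$. Differentiation gives $U'(k)=\phi(k)/(\Psi(k)\Psi(-k))>0$. Since $\Psi(k)=\int_0^\infty a\phi(a+k)\,da$,
\begin{align*}
\frac1{U'(k)}&=\int_0^\infty\!\!\int_0^\infty ab\exp(-ab)\,\phi(k+a-b)\,da\,db\\
&=\int_{\mathbb R}\phi(k-u)\int_0^\infty\frac{z\exp(-z)}{\sqrt{u^2+4z}}\,dz\,du,
\end{align*}
where $u=b-a$ and $z=ab$. This is a convolution of two even functions that decrease on $[0,\infty)$, so it also decreases there. Thus $U$ is convex on $[0,\infty)$, and $U(2k_1)\ge2U(k_1)=U(k_2)$.
\end{proof}

\subsection{Lemma \ref{floor} Proof}
\begin{proof}
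Let $S=S_t(x,\pi_t(x))$, so that $\pi_t(x)=\E[V\mid S]$. Condition on $X$ and on whether it is held. If it is held and $X\ge x$, then $S$ does not occur. Otherwise $S$ occurs whenever $Y$ is not held. By \eqref{minp}, $\E[e\mid S]\ge-k_t$. The same holds for $e'$, and \eqref{resid} gives the first bound.

When $t=1$, $S$ occurs whenever neither signal is held, which has probability $1-q_2$. Applying \eqref{minp} to $V$ divided by its standard deviation gives the second bound.
\end{proof}

\subsection{Lemma \ref{static} Proof}
\begin{proof}
Fix $x\le0$, put $m=(1+\rho)x$, and consider $k>0$ with $k\ge-(1-\rho)x$. Let $\lambda(k)=k/\Psi(k)$, so that $\lambda(k_t)=q_t/(1-q_t)$. Define
\begin{align*}
B(k)&=\E[(m-k-V)^+\one_{X,Y<x}]-2\Psi(k)\Prob(X<x),\\
N(x,k)&=\frac{m}{\lambda(k)}-\Psi(k)+2\,\E(m-(1+\rho)X)^++\lambda(k)B(k).
\end{align*}
Substitution shows that $q_t(1-q_t)N(x,k_t)=-F_t(x,Q_t(x))$. Thus $N(x,k_t)$ has the sign of $Q_t(x)-\pi_t(x)$.

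\emph{Step 1: $B\ge0$.} Let $f=-e$, $f'=-e'$ and $Z=m-V=m+(f+f')/(1-\rho)$. By \eqref{resid}, $X<x$ if and only if $f<Z$, and $Y<x$ if and only if $f'<Z$. Since $f$ is independent of $X$ and $f'$ of $Y$, we have $B=\E I$, where
\[I=(Z-k)^+\one_{f,f'<Z}-(f-k)^+\one_{f<Z}-(f'-k)^+\one_{f'<Z}.\]
Let $f_+$ and $f_-$ be the larger and smaller of $f$ and $f'$. If $f_-\le k$, then $I=(Z-\max\{k,f_+\})^+$. If $f_->k$, then
\[Z-f_+=m+\frac{\rho f_++f_-}{1-\rho}\ge m+\frac{1+\rho}{1-\rho}k+(f_--k)\ge f_--k,\]
so $I=Z-f_+-(f_--k)\ge0$.

\emph{Step 2: $\lambda B$ is nondecreasing in $k$.} Write $f_\pm=z\pm d$. Then $z$ is centered normal with variance $\sigma^2=(1-\rho)/2$ and is independent of $d\ge0$. By Step 1,
\[I=\left(m+z/\sigma^2-\max\{k,z+d\}-(z-d-k)^+\right)^+.\]
Because $1/\sigma^2>2$, $I$ is nondecreasing in $z$, and it vanishes for very negative $z$. Hence
\[\E[I\mid d]=\int\partial_zI(u)\,\Prob(z>u)\,du.\]
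On the event $D=\{z+d<k,\ I>0\}$ we have $\partial_kI=-1$ and $\partial_zI=1/\sigma^2$. Elsewhere $\partial_kI\ge0$ almost surely.

Let $\eta$ be the hazard rate of $z$ at $k$. Normal hazard rates increase, so the density of $z$ at any $u\le k$ is at most $\eta\Prob(z>u)$. Therefore
\[-B'(k)\le\Prob(D)\le\sigma^2\eta B(k).\]
The standard inequality $a\Psi(a)\le1-\Phi(a)$ gives both
\[\sigma^2\eta=\E[z\mid z>k]\le k+\frac{\sigma^2}{k}\qquad\text{and}\qquad\frac{\lambda'(k)}{\lambda(k)}=\frac1k+\frac{1-\Phi(k)}{\Psi(k)}\ge\frac1k+k.\]
As $B$ is Lipschitz and $\sigma^2<1$, the claim follows. Since $m\le0$, $N(x,k)$ is then strictly increasing in $k$.

\emph{Step 3: the thresholds.} At $x=-k_t/(1-\rho)$, Lemma \ref{floor} gives $Q_t(x)=-2k_t/(1-\rho)\le\pi_t(x)$. On the other hand, $N(0,k_1)\ge2s\phi(0)-\Psi(k_1)>0$. By continuity, $Q_1=\pi_1$ at some $\hat x_1\in[-k_1/(1-\rho),0)$. By Step 2, $N(\hat x_1,k_2)>0$. Hence $Q_2=\pi_2$ at some $\hat x_2\in[-k_2/(1-\rho),\hat x_1)$.
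\end{proof}

\subsection{Lemma \ref{key} Proof}
\begin{proof}
Let $a=A(x)/k_1$ and $\tau=\sqrt{1-\rho}$. We have $A(x)=-(1-\rho)Q_1(x)-(2-\rho)k_1$ and $Q_1(x)\ge\pi_1(\hat x_1)$. The two bounds of Lemma \ref{floor} therefore give
\begin{equation}\label{abound}
a\le\rho\qquad\text{and}\qquad a\le\sqrt2\,\tau\beta-1-\tau^2.
\end{equation}

(a) The function $a\mapsto p\,\E(ak_1+\rho e)^+/k_1$ is increasing and convex. By \eqref{dye} it equals $\rho\bar p$ at $a=-\rho$ and $\rho$ at $a=\rho$. For $a\le\rho$ it is thus at most $\rho\bar p+p(a+\rho)^+/2$. This is at most $\bar p$ if $a+\rho\le0$. Otherwise, by \eqref{abound} and $\rho=1-\tau^2$, it is at most
\[\bar p-\tau^2+\frac{p\tau\beta}{\sqrt2}\le\bar p+\frac{p^2\beta^2}{8}.\]
It remains to show that $g(\beta):=\beta-1-\bar p-p^2\beta^2/8>0$. Since $g$ increases on $[0,2]$, we may evaluate it at either lower bound in Lemma \ref{ratio}. If $\bar p\le1/4$, then
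\[g(\sqrt2)=\sqrt2-1-\frac{(1+\bar p)^2}{4}\ge\sqrt2-1-\frac{25}{64}>0.\]
If $\bar p>1/4$, then
\[g\left(\frac{(1+\bar p)^2}{1+\bar p^2}\right)=\frac{1-\bar p^2}{8(1+\bar p^2)^2}\left[8\bar p(1+\bar p^2)-(1-\bar p)(1+\bar p)^3\right]>0,\]
because the first term in brackets exceeds $2$ and the second is at most $27/16$.

(b) By \eqref{abound}, it suffices that
\[(2\tau^2-\tau^4)(\beta-1)-\sqrt2\,\tau\beta+1+\tau^2\ge0.\]
The left side is affine in $\beta$. At $\beta=\sqrt2$ it is at least $(1-\tau)^2$. At $\beta=2$ it equals $(1-\sqrt2\tau)^2+\tau^2-\tau^4\ge0$. Lemma \ref{ratio} completes the proof.
\end{proof}

\subsection{Theorem \ref{two} Proof}
\begin{proof}
Set $x_2=\hat x_2$. For a trial threshold $x_1\ge\hat x_1$, define prices by (a)--(c). Off the path, a signal $x<x_1$ disclosed alone at date 1 is priced at $P_2$ at both dates, and a signal $x<x_2$ disclosed alone at date 2 is priced at $H(x)$. By Corollary \ref{premium}, $H$ is continuous and strictly increasing and equals $Q_2$ on $(-\infty,x_1]$. In particular $H(x_2)=P_2$.

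The strategy is as follows, where $x$ is the highest signal held and $v$ is the sum when two are held.
\begin{itemize}[noitemsep,topsep=0pt]
\item At date 1, if $x\ge x_1$ she discloses $x$, and adds the other signal if $v\ge Q_1(x)$. If $x<x_1$ she discloses both signals if $v\ge P_1$, and is otherwise silent.
\item At date 2 she chooses the disclosure with the highest price, breaking ties toward disclosure.
\end{itemize}
The second rule is optimal, and after silence it satisfies (i)--(iii) with threshold $x_2$.

\emph{Step 1: the first threshold.} Consider a sender who holds only $x$ at date 1. Relative to an early disclosure priced by $Q_1$ and $Q_2$, waiting raises her expected second price by
\begin{align*}
\Omega(x)={}&\bar p\left[\max\{P_2,H(x)\}-Q_2(x)\right]\\
&+p\,\E\left[\max\{P_2,H(x),H(\rho x+e)\}-(1+\rho)x-\max\{-k_2,e\}\right]^+.
\end{align*}
At $x=x_1$ we have $H(x_1)=Q_2(x_1)\ge P_2$. Using $H\le Q_1$ and Lemma \ref{key}(a),
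\begin{equation}\label{option}
0\le\Omega(x_1)\le p\,\E\left[Q_1(\rho x_1+e)-(1+\rho)x_1-e\right]^+=p\,\E(A(x_1)+\rho e)^+<\Delta.
\end{equation}
The indifference condition is
\begin{equation}\label{indiff}
Q_1(x_1)-\pi_1(x_1)=w\,\Omega(x_1).
\end{equation}
Both sides are continuous in the trial threshold. The left side is zero at $\hat x_1$ and tends to infinity, while the right side stays in $[0,\Delta]$. Fix a solution $x_1\ge\hat x_1$. By \eqref{option} and $w\le1$,
\begin{equation}\label{order}
P_2\le Q_2(x_1)\le P_1\le Q_1(x_1).
\end{equation}

\emph{Step 2: Bayes' rule.} Silence at date 1 is the event $S_1(x_1,P_1)$. A sender in $S_2(x_2,P_2)$ was silent at date 1, since $x_2\le x_1$ and $P_2\le P_1$. Silence at both dates is therefore exactly $S_2(x_2,P_2)$. This verifies (a).

Suppose $x\ge x_1$ is disclosed alone at date 1. Nothing else is disclosed through date $t$ exactly when the other signal is not yet held or has residual below $-k_t$. Such a signal is below $x$ because $(1-\rho)x\ge-k_1$. Equality in \eqref{minp} gives (b).

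Suppose $x\in[x_2,x_1)$ is disclosed alone at date 2. The other signal is not held or has residual below $-k_2$. In the latter case it is below $x$, because $(1-\rho)x\ge-k_2$, and $v<Q_2(x)\le P_1$ by \eqref{order}. All these senders were silent at date 1, whatever their arrival dates. The conditional expectation is thus $Q_2(x)=H(x)$.

Finally, suppose $x\ge x_1$ is disclosed alone at date 2, and put $u=x_1-\rho x$. Then $x$ arrived at date 2. The other signal never arrived, or arrived at date 2 with $e<-\kappa(u)$, or arrived at date 1 with $e<\min\{-\kappa(u),u\}$. If held, it is below $x$ because $\kappa(u)\ge k_1$. Equation \eqref{kappa} says that $e$ has mean $-\kappa(u)$ on this event, which verifies (c).

\emph{Step 3: two signals at date 1.} An off-path disclosure is never better than silence, since $P_2\le P_1$ and silence keeps both $P_2$ and $v$ available at date 2.

If $x<x_1$, silence yields $P_1+w\max\{P_2,Q_2(x),v\}$ and disclosing both yields $(1+w)v$. By \eqref{order}, the latter is optimal exactly when $v\ge P_1$.

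If $x\ge x_1$, the strategy yields $\max\{Q_1(x),v\}+w\max\{Q_2(x),v\}$, and no other disclosure yields more. Silence yields $P_1+w\max\{H(x),v\}$. By \eqref{order} and Corollary \ref{premium}, the advantage of the strategy is at least
\[Q_1(x)-P_1-w\gamma(x)\ge(1+\rho-w\rho)(x-x_1)\ge0.\]

\emph{Step 4: one signal at date 1.} If $x<x_1$, the only deviation is off the path, and is unprofitable as in Step 3. Let $x>x_1$. After subtracting $(1+\rho)x$, the three prices in the formula for $\Omega$ become
\[P_2-(1+\rho)x,\qquad\gamma(x)-k_2,\qquad-(1-\rho^2)x+(1+\rho)e-k_2+\gamma(\rho x+e).\]
Only the terms involving $\gamma$ can increase with $x$, and $\gamma(x_1)=0$. Hence
\begin{equation}\label{growth}
\Omega(x)-\Omega(x_1)\le\gamma(x)+p\,\E[\gamma(\rho x+e)-\gamma(\rho x_1+e)].
\end{equation}
By Corollary \ref{premium}, $\gamma$ is the distribution function of a measure of mass $\Delta$ on $[x',\infty)$. The expectation in \eqref{growth} therefore equals
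\[\int_{x'}^\infty\Prob(z-\rho x\le e<z-\rho x_1)\,d\gamma(z).\]

An interval with length $\ell$ and right endpoint $b>0$ has standard normal probability at most $\ell/b$. This is trivial if $\ell\ge b$. Otherwise the average of $\phi$ over the interval is at most its average over $[0,b]$, which is below $1/b$. In the integral, $\ell=\rho(x-x_1)$ and, by Lemma \ref{key}(b),
\[b\ge x'-\rho x_1=\frac{\Delta-A(x_1)}{\rho}\ge\rho\Delta.\]
So the integral is at most $x-x_1$. By \eqref{indiff}, \eqref{growth} and Corollary \ref{premium}, the gain from disclosing at once is
\[Q_1(x)-P_1-w\,\Omega(x)\ge\left(1+\rho-w(\rho+p)\right)(x-x_1)>0.\qedhere\]
\end{proof}

\subsection{Proposition \ref{none} Proof}
\begin{proof}
Consider a threshold equilibrium with silence prices $P_1$ and $P_2$. Below, $C$ denotes constants that depend only on $p$ and $\rho$.

Silence has probability at least $\bar p^4$, so $|P_t|\le C$. Next fix a signal $x$ and an arrival date compatible with an on-path history in which only $x$ is disclosed. That history occurs whenever the other signal never arrives, which has probability $\bar p^2$. Its price is therefore within $C$ of $(1+\rho)x$. Indifference at date 2 gives $|x_2|\le C$.

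We claim that the prices of any $x\ge\max\{x_1,x_2,0\}$ are those in parts (b) and (c) of Theorem \ref{two}. Let $h_1$ and $h_2$ be the prices after early disclosure of $x$ alone. The sender can always obtain $h_2$ at date 2, and $h_1$ is the market's expectation of the second price, so $h_1\ge h_2$. She thus hides a lower signal through date $t$ exactly when $v<h_t$, up to ties. Likewise, she hides it in a late disclosure exactly when $v$ is below the price. Each pool consists of senders without the other signal and of lower tails of $e$, so each discount is nonnegative. A signal worth hiding is then below $\rho x\le x$. Bayes' rule reduces to \eqref{dye} and \eqref{kappa}, whose solutions are unique. This proves the claim.

Take $x=C+x_1^+/\rho$, with $C$ so large that $x\ge\max\{x_1,x_2,0\}$ and $\kappa(x_1-\rho x)\le k_1+\Delta/2$. A sender who holds $x$ and a very low signal at date 1 must be willing to disclose $x$. Thus
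\[w\Delta/2\le Q_1(x)-P_1\le C+2x_1^+/\rho.\]
If threshold equilibria existed along a sequence $w\to\infty$, we would have $\liminf x_1/w>0$, and so $x_1\to\infty$. For large $x_1$, the claim and the calculation in \eqref{option} show that indifference at date 1 requires
\[Q_1(x_1)-P_1\le wp\,\E(A(x_1)+\rho e)^+.\]
Since $A(x_1)\to-\infty$, the right side is $o(w)$. Hence $x_1=o(w)$, a contradiction.
\end{proof}

\subsection{Theorem \ref{many} Proof}
\begin{proof}
Let $\varepsilon=p\phi(0)$. By \eqref{dye}, $k_t=t\varepsilon+O(p^2)$. Define
\[P_t^0=-2st\varepsilon,\qquad(1+\rho)x_t^0=P_t^0+t\varepsilon+\rho(T-t)\varepsilon.\]
Let $K$ be the box of trial thresholds and silence prices $(x_t,P_t)_{t\le T}$ whose coordinates are within $p^{3/2}$ of these values. Set $x_0=\infty$. Throughout, $p$ is small, and all estimates are uniform on $K$, with constants that depend only on $T$ and $\rho$.

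For some $c_0>0$,
\begin{equation}\label{gaps}
x_t-x_{t+1}\ge c_0p,\qquad P_t-P_{t+1}\ge c_0p,\qquad(1-\rho)x_t+k_t\ge c_0p.
\end{equation}
The first two inequalities follow from $s>1$. The third follows from $(1-\rho)x_t^0+t\varepsilon\ge t\varepsilon(1-1/s)^2$.

\emph{Step 1: prices.} For $x\ge x_t$ and $r\ge t$, we define $h_{t,r}(x)=(1+\rho)x-\kappa_{t,r}(x)$ by
\begin{equation}\label{system}
(1-q_r)\kappa_{t,r}=\sum_{j=1}^r\alpha_j\,\E[(-\kappa_{t,r}-e)^+\omega_j(e)],\qquad\alpha_j=p\bar p^{\,j-1}.
\end{equation}
The weight $\omega_j(e)$ will be the probability of silence before $t$ when the other signal arrives at $j$ with residual $e$. For $j\ge t$, set $\omega_j=1$. For $j<t$ there are two cases.
\begin{itemize}[topsep=2pt]
\item If $x\ge x_{t-1}$, set $\omega_j(e)=\one\{e<x_{t-1}-\rho x\}$.
\item If $x_t\le x<x_{t-1}$, let $v_n$, for $n<t$, be the unique solution of
\begin{equation}\label{stop}
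\sum_{r=n}^{t-1}(v-P_r)=\sum_{r=t}^T(h_{t,r}(x)-v)^+.
\end{equation}
Let $b_l=\min_{l\le n<t}v_n$, with $b_t=\infty$, and set
\[\omega_j(e)=\sum_{i=1}^t\frac{\alpha_i}{q_t}\,\one\{(1+\rho)x+e<b_{\max\{i,j\}}\}.\]
\end{itemize}
Each $v_n$ is $1$-Lipschitz in the prices in \eqref{stop}, in the supremum norm. Also, $\E[(-\kappa-e)^+\one_{e<b}]$ is $1$-Lipschitz in each of $\kappa\ge0$ and $b$. Dividing \eqref{system} by $1-q_r$ therefore defines a contraction of $[0,1]^{T-t+1}$ with modulus $O(p)$. Its fixed point is $O(p)$. Within each of the two cases, it is continuous in $x$ and the trial values, and $O(p)$-Lipschitz in $x$. Since the weights do not depend on $r$, $h_{t,r}(x)$ decreases in $r$.

Let $\gamma_{t,r}=k_r-\kappa_{t,r}$. Comparing \eqref{system} with \eqref{dye} gives
\[0\le(1-q_r)\gamma_{t,r}\le\sum_{j<t}\alpha_j\,\E[(-\kappa_{t,r}-e)^+(1-\omega_j(e))].\]
Moreover, $\gamma_{t,r}=0$ if and only if every $\omega_j$ equals one almost everywhere below $-k_r$. We record three consequences.
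\begin{enumerate}[label=(P\arabic*),topsep=2pt]
\item If $x=O(p)$, then $\gamma_{t,r}(x)=O(p^3)$. Indeed, all cutoffs in $\omega_j$ are $O(p)$, so the integrand above is $O(p)$ and is supported on an interval of length $O(p)$.
\item For $x\ge x_t$ and $r>t$, $\gamma_{t+1,r}(x)\le O(p)(x-x_t)$. This follows from the Lipschitz bound, because $\gamma_{t+1,r}(x_t)=0$ by \eqref{gaps}.
\item For $x\ge x_t$, $h_{t,r}(x)\le2x$. This is immediate if $x\ge0$, and follows from \eqref{gaps} and (P1) if $x_t\le x<0$.
\end{enumerate}
An off-path disclosure of one signal is priced at $P_T$ until the other is disclosed.

\emph{Step 2: the strategy.} Consider a date $n$ before which nothing has been disclosed, and let $x$ be the highest signal held.
\begin{itemize}[topsep=2pt]
\item If $x\ge x_n$, the sender discloses it.
\item If $x<x_n$ and she holds one signal, she is silent.
\item If $x<x_n$ and she holds two, let $t>n$ be the first date with $x\ge x_t$. She compares disclosing both at one of the dates $n,\dots,t-1$ with waiting until $t$, and follows the earliest optimal plan. If there is no such $t$, she discloses both at the first date $r$ with $v\ge P_r$.
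\end{itemize}
From the date at which she discloses one signal, she discloses the other as soon as she holds it and $v$ is at least the price from withholding it.

A sender who discloses $x$ at $t$ and holds both signals thus receives $\max\{h_{t,r}(x),v\}$ at date $r$. Consequently, a sender in the third case who completes her pair at date $l$ waits until $t$ exactly when $v<b_l$.

Now consider the history in which $x\ge x_t$ is disclosed at $t$ and nothing else is disclosed through $r$. The other signal has not arrived, or it has $e<-\kappa_{t,r}$ and is below $x$ by (P3). If $x\ge x_{t-1}$, then $x$ arrived at $t$, and an earlier signal was withheld exactly when it was below $x_{t-1}$. If $x<x_{t-1}$, then $x$ may have arrived at any $i\le t$, and the pair was completed at $\max\{i,j\}$. In both cases \eqref{system} is Bayes' rule.

\emph{Step 3: thresholds and silence prices.} For a sender whose only signal is $x\ge x_t$, let $\Gamma_t(x)$ be the gain from disclosing at $t$ rather than staying silent at $t$ and then following the strategy. With $Y=\rho x+e$,
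\begin{equation}\label{gain}
\Gamma_t(x)=h_{t,t}(x)-P_t+R_t(x)-p\sum_{r>t}\E\left[(h_{t+1,r}(Y)-x-Y)^+\one_{Y>x}\right].
\end{equation}
Here $R_t(x)$ is the expected difference in later prices if, after waiting, she always disclosed $x$ at $t+1$. It is a sum over $r>t$ of averages of
\[\kappa_{t+1,r}(x)-\kappa_{t,r}(x)\qquad\text{and}\qquad\max\{-\kappa_{t,r}(x),e\}-\max\{-\kappa_{t+1,r}(x),e\}.\]
The last term in \eqref{gain} corrects for the arrival of a better signal at $t+1$. In that event, leading with $x$ would yield $x+Y$, by (P3).

At $x=x_t$, (P1) gives $R_t=O(p^3)$, and $h_{t+1,r}(Y)-x-Y=\rho e+O(p)$. Hence
\begin{equation}\label{gainapprox}
\Gamma_t(x_t)=(1+\rho)x_t-t\varepsilon-P_t-\rho(T-t)\varepsilon+O(p^2).
\end{equation}

Let $\Pi_t$ be the expectation of $V$ given silence through $t$ under the strategy. Silence has probability $1-O(p)$, two signals are held with probability $O(p^2)$, and $\E V=0$. Therefore
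\[\Pi_t=-2tp\,\E[(1+\rho)X\one_{X\ge x_t}]+O(p^2)=P_t^0+O(p^2).\]
Both $\Gamma_t(x_t)$ and $\Pi_t$ are continuous on $K$. For $\Pi_t$ this follows by dominated convergence, since the sender is at a threshold, or is indifferent between two stopping plans, with probability zero.

By these estimates, the continuous map
\[(x_t,P_t)_{t\le T}\longmapsto\left(x_t-\frac{\Gamma_t(x_t)+P_t-\Pi_t}{1+\rho},\ \Pi_t\right)_{t\le T}\]
takes values within $O(p^2)$ of the center of $K$. Brouwer's theorem gives a fixed point, at which $P_t=\Pi_t$ and $\Gamma_t(x_t)=0$ for all $t$. Fix this point.

\emph{Step 4: optimality.} We argue backward from date $T$. After one signal has been disclosed, the price from withholding the other never rises, so the rule in Step 2 is optimal. An off-path disclosure is no better than silence, which pays at least $P_T$ and preserves the option to disclose both. By (P3), an on-path disclosure of the lower of two signals is no better than disclosing both. A sender whose highest signal is below the threshold therefore behaves optimally by construction. It remains to rule out waiting at $t$ with $x\ge x_t$.

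Suppose she holds one signal. In \eqref{gain}, the last integrand vanishes at $Y=x$ by (P3), so for fixed $e$ it is $O(1)$-Lipschitz in $x$. By Step 1, $\Gamma_t(x)-(1+\rho)x$ is then $O(p)$-Lipschitz on $[x_t,x_{t-1})$ and, if $t>1$, on $[x_{t-1},\infty)$. So $\Gamma_t$ has slope at least one on each interval. It starts at zero and, if $t>1$, rises by at least $c_0p$ on the first. By (P1) its jump at $x_{t-1}$ is $O(p^3)$. Thus $\Gamma_t\ge0$ on $[x_t,\infty)$.

Suppose she holds two. At $t=T$, $\Gamma_T\ge0$ suffices. At $t<T$, waiting costs at least $Q_t(x)-P_t$, which exceeds $(1+\rho)(x-x_t)$ by \eqref{gainapprox}. It gains at most $\sum_{r>t}\gamma_{t+1,r}(x)$, which is $O(p)(x-x_t)$ by (P2). We have a threshold equilibrium.

\emph{Step 5: the reversal.} Assume \eqref{horizon} and take $x\in(x_1-p^2,x_1)$. Then $x>x_2$, so disclosure of $x$ alone is on the path both at date 2 and at date 3. By (P1) and \eqref{gainapprox},
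\[h_{2,r}(x)=Q_r(x)+O(p^3),\qquad Q_r(x)-P_1=\left(\rho(T-1)-(r-1)\right)\varepsilon+O(p^2).\]
Consider \eqref{stop} with $t=2$ and $n=1$. At $v=Q_3(x)$, the left side is $(\rho(T-1)-2)\varepsilon+O(p^2)$ and the right side is $\varepsilon+O(p^2)$. The first inequality in \eqref{horizon} gives $v_1<Q_3(x)$. Hence $\omega_1<1$ on an interval below $-k_3$, and so $h_{2,3}(x)>Q_3(x)$.

For disclosure at date 3, the weights are $\one\{e<x_2-\rho x\}$. We have
\[(1+\rho)(x_2-\rho x+k_3)=\left[\rho(1-\rho)(T-1)+3+2\rho-(2-\rho)(2s-1)\right]\varepsilon+o(p),\]
which is positive by the second inequality in \eqref{horizon}. The weights thus equal one below $-k_3$, and $h_{3,3}(x)=Q_3(x)<h_{2,3}(x)$.
\end{proof}

\end{document}
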